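# Sharp stability of standing waves for the planar NLS with a point interaction, and the ground states of the hybrid plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide the orbital stability of every positive radial standing wave of the focusing NLS on $\mathbb R^2$ with a point interaction, for all powers $p>1$ and all frequencies. For $p\le3$ they are all stable, and the ground state of given mass is unique. For $p>3$ there is exactly one threshold frequency, with stability below it and instability at and above it. The main step is a concavity property: if $q(\omega)$ is the strength of the singularity, then $q^{p-1}$ is strictly concave for $p\ge2$. We apply this to the hybrid plane of Adami, Boni, Carlone and Tentarelli. We also show that uniqueness fails in $\mathbb R^3$.

## 1. Introduction and results

Adami, Boni, Carlone and Tentarelli [1] studied NLS ground states on a half-line attached to a plane. The half-line component is an explicit truncated soliton. The planar component solves the NLS with a point interaction and has no formula. To my knowledge, two basic questions have been open even for the plane alone. Is the ground state of given mass unique? Which standing waves are stable? We answer both and then return to the hybrid.

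### 1.1 The plane: known results

Let $G=K_0(|x|)/2\pi$ and $G_\omega(x)=G(\sqrt\omega\,x)$. The energy space is $\mathcal V=H^1(\mathbb R^2)\oplus\mathbb CG$. For $\rho\in\mathbb R$ put $\omega_\rho=4e^{-4\pi\rho-2\gamma}$, where $\gamma$ is Euler's constant. The point interaction Hamiltonian $H_\rho\ge-\omega_\rho$ has the form $Q_\rho$ given, for any $\omega>0$, by
$$Q_\rho(v)+\omega\|v\|_2^2=\|\nabla\phi\|_2^2+\omega\|\phi\|_2^2+\frac{\log(\omega/\omega_\rho)}{4\pi}|q|^2,\qquad v=\phi+qG_\omega .$$
The number $q$ is the *charge* of $v$. For $p>1$ we consider
$$i\partial_t\psi=H_\rho\psi-|\psi|^{p-1}\psi,\qquad E^2_\rho(v)=\tfrac12Q_\rho(v)-\tfrac1{p+1}\|v\|_{p+1}^{p+1}.\tag{1}$$
Standing waves $e^{i\omega t}v$ solve
$$(H_\rho+\omega)v=|v|^{p-1}v.\tag{2}$$
A *ground state* is a minimizer of the energy at fixed mass $\|v\|_2^2$. *Stable* means that solutions starting near $v$ stay near $\{e^{i\theta}v\}$ in the energy norm for all times.

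We use the following facts.

**(K1)** [2,3,4] Equation (2) has exactly one positive radial solution $v_\omega$ if $\omega>\omega_\rho$, and none otherwise. The minimizers of the action $E^2_\rho+\frac\omega2\|\cdot\|_2^2$ on the Nehari manifold are the functions $e^{i\theta}v_\omega$. Equivalently, the minimizers of $(Q_\rho(v)+\omega\|v\|_2^2)/\|v\|_{p+1}^2$ are the nonzero multiples of $v_\omega$. Moreover $v_\omega=\phi+qG_\omega$ with $q>0$ and with $\phi\in H^2$ positive, radial and decreasing.

**(K2)** [4] The operator $L_+=H_\rho+\omega-pv_\omega^{p-1}$ has trivial kernel.

**(K3)** [3] Equation (1) is locally well posed in $\mathcal V$ and conserves mass and energy.

Fukaya, Georgiev and Ikeda [3] proved that $v_\omega$ is stable for $\omega$ close to $\omega_\rho$. For sufficiently large $\omega$ they proved stability if $p\le3$ and instability if $p>3$. For $p<3$, ground states exist at every mass and are stable *as a set* [2]. Finco and Noja [5] gave sufficient conditions for instability by blow-up. Positive singular solutions are identified with action minimizers in [6]. A classification at all frequencies was known in dimension one, where the profiles are explicit [7,10].

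### 1.2 The plane: new results

Let $q(\omega)$ be the charge of $v_\omega$ and let $M(\omega)=\|v_\omega\|_2^2$. Let $R\in H^1(\mathbb R^2)$ be the positive radial solution of $-\Delta R+R=R^p$.

**Theorem 1 (the mass curve).** *Let $\rho\in\mathbb R$ and $p>1$. The functions $q$ and $M$ are real analytic on $(\omega_\rho,\infty)$, with $q'>0$ and $M(\omega_\rho+)=0$. If $p\ge2$, then $(q^{p-1})''<0$. Moreover:*

1. *If $p\le3$, then $M'>0$. The limit $M(\infty)$ equals $\infty$ for $p<3$ and $\|R\|_2^2$ for $p=3$.*
2. *If $p>3$, there is $\omega_*>\omega_\rho$ such that $M'>0$ on $(\omega_\rho,\omega_*)$, $M'<0$ on $(\omega_*,\infty)$ and $M''(\omega_*)<0$. Also $M(\infty)=0$, and $\omega_*/\omega_\rho$ depends only on $p$.*

Thus for $p>3$ there are exactly two, one or no positive radial standing waves of mass $\mu$, according as $\mu$ is below, at or above $M(\omega_*)$.

**Theorem 2 (stability classification).**

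1. *If $1<p\le3$, then $v_\omega$ is stable for every $\omega>\omega_\rho$. Up to phase, it is the unique ground state of mass $M(\omega)$.*
2. *If $p>3$, then $v_\omega$ is stable if and only if $\omega<\omega_*$.*

Combining the Morse index with a Pohozaev identity, as we do for $p\le3$, is in the spirit of Noris, Tavares and Verzini's work on the ball [11]. The case $p>3$ needs the sign of a *second* derivative along the branch. This comes from a new monotonicity formula, (15) below.

### 1.3 The hybrid plane

For $U=(u,v)\in\mathcal D=H^1(\mathbb R^+)\oplus\mathcal V$, the energy of [1] is
$$E(U)=E^1_\alpha(u)+E^2_\rho(v)-\beta\operatorname{Re}\big(q\,\overline{u(0)}\big),$$
$$E^1_\alpha(u)=\tfrac12\|u'\|_2^2+\tfrac\alpha2|u(0)|^2-\tfrac1{\sigma+1}\|u\|_{\sigma+1}^{\sigma+1}.$$
The exponents $(p,r)$ of [1] are our $(\sigma+1,p+1)$. Let $\mathcal E(m)$, $\mathcal E^1(\alpha,m)$ and $\mathcal E^2(\rho,m)$ be the infima of $E$, $E^1_\alpha$ and $E^2_\rho$ at mass $m$. Let $\mathcal E^0(m)$ be the energy of the soliton of mass $m$ on $\mathbb R$, a strictly concave function of $m$. For $\sigma<5$ and $p<3$ the following is known.

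**(K4)** [1, Theorem 1 and its proof] Sets of bounded mass and energy are bounded in $\mathcal D$. One has $\mathcal E\le\mathcal E^0$. A ground state of mass $\mu$ exists if and only if some state of mass $\mu$ has energy at most $\mathcal E^0(\mu)$.

**(K5)** [8], see also [1, §2] There is an increasing function $\alpha_*(m)>0$ such that $\mathcal E^1(\alpha,m)$ is attained for $\alpha<\alpha_*(m)$ and equals $\mathcal E^0(m)$ for $\alpha\ge\alpha_*(m)$. If $\sigma\le3$, then $\alpha_*(m)^2$ is the frequency of the line soliton of mass $m$.

**Theorem 3.** *Let $1<p<3$, $1<\sigma<5$, $\alpha,\rho\in\mathbb R$ and $\beta,\mu>0$. In (b) and (c), assume also that $\sigma\le3$ or $\alpha\le0$.*

*(a) The NLS generated by $E$ has a unique solution in $C(\mathbb R;\mathcal D)$ for each datum in $\mathcal D$. It conserves mass and energy.*

*(b) For $0<m<\mu$, $E$ has a minimizer $U_m$, unique up to phase, among the states with $\|u\|_2^2=m$ and $\|v\|_2^2=\mu-m$. Its energy is*
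$$e(m)=\max_{\tau>0}\big\{\mathcal E^1(\alpha-\beta/\tau,\,m)+\mathcal E^2(\rho-\beta\tau,\,\mu-m)\big\}.$$
*The function $e$ is real analytic and nonconstant. Ground states of mass $\mu$ exist if and only if $e(m)\le\mathcal E^0(\mu)$ for some $m$. They are exactly the states $e^{i\theta}U_m$ with $m$ minimizing $e$.*

*(c) Each ground state is isolated up to phase among the ground states of its mass, and is stable.*

*(d) Suppose that $\alpha>\alpha_*(\mu)$ and that $\mathcal E^2(\rho^\star,\mu)=\mathcal E^0(\mu)$ for some $\rho^\star$. Put $k^\star=\beta^2/(\alpha-\alpha_*(\mu))$. There is $\rho_c$ with $\rho^\star<\rho_c<\rho^\star+k^\star$ such that ground states of mass $\mu$ exist for $\rho<\rho_c$ and do not exist for $\rho>\rho_c$.*

Parts (b) and (c) cover every subcritical model with the same power on both components. Part (d) settles two questions left open after [1, Theorem 2]: the shift $k^\star$ is never optimal, and the optimal shift is never zero.

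Finally, uniqueness in $\mathbb R^3$, where the admissible range is $1<p<2$, was left open in [4]. It is false.

**Theorem 4.** *For every $p<2$ close enough to $2$, there is a point interaction in $\mathbb R^3$ for which (2) with $\omega=1$ has two distinct positive radial action minimizers.*

## 2. The branch of solutions

Put $n=p-1$, $\kappa=2/n$ and $s=\log(\omega/\omega_\rho)>0$. Write
$$v_\omega(x)=\omega^{1/n}V(\sqrt\omega\,x;s),\qquad V=\phi+c(s)G,\qquad \widehat M(s)=\|V\|_2^2 .$$
Then $q=\omega^{1/n}c$ and $M=\omega^{\kappa-1}\widehat M$. The function $V$ is the positive radial solution of (2) at frequency $1$ when $\omega_\rho=e^{-s}$. Thus $(1-\Delta)\phi=V^p$ and $\phi(0)=sc/4\pi$. Equivalently,
$$V=\mathcal R_sV^p,\qquad \mathcal R_sf:=G*f+\frac{4\pi}{s}\langle G,f\rangle G.\tag{3}$$

**Lemma 1.** *The maps $s\mapsto\log(V/G)\in L^\infty$, $s\mapsto\phi\in H^2$ and $s\mapsto c$ are real analytic.*

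*Proof.* Let $Y=G\cdot L^\infty_{\rm rad}$ with norm $\|f/G\|_\infty$, and let $Y_+$ be the open set where $\operatorname{ess\,inf}f/G>0$. For radial $f$,
$$G*f(r)=K_0(r)\int_0^rI_0f\,r'dr'+I_0(r)\int_r^\infty K_0f\,r'dr'.$$
Since $I_0/K_0$ increases, $|G*f|\le G\int I_0|f|\,dx$. Hence $\mathcal R_s$ is bounded from $L^1_{\rm rad}(I_0\,dx)$ to $Y$. The comparison principle gives $V=O(e^{-ar})$ at infinity for every $a<1$, so $V^p\in L^1(I_0\,dx)$. Together with $V\ge cG$, this gives $V\in Y_+$.

The map $(s,f)\mapsto f-\mathcal R_sf^p$ is analytic on $(0,\infty)\times Y_+$. Its derivative in $f$ at $V$ is $I-p\mathcal R_sV^n$. The operator $\mathcal R_sV^n$ is compact on $Y$. Indeed, it is a norm limit of operators in which $V^n$ is cut off to an annulus, and these are compact by the formula above and Arzelà–Ascoli. By (K2) the derivative is injective, hence invertible.

The implicit function theorem gives a local analytic branch of positive radial solutions. By (K1) it is our branch. The claims about $\phi$ and $c$ follow from (3). ∎

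In Sections 2–4 we use the variable $t=\log r$, and a dot means $\partial_t$. The function $V$ is smooth in $(t,s)$ and satisfies $\ddot V=r^2(V-V^p)$. Define
$$y=-\dot V/V>0,\qquad X=r^2V^n,\qquad B=\dot y,\qquad \eta=\partial_s\log V,\qquad k=\dot\eta=-\partial_sy.$$
The equation gives
$$\begin{aligned}
B&=y^2+X-r^2, & \dot X&=(2-ny)X,\\
\dot B&=2yB+(2-ny)X-2r^2,\qquad & \dot k&=2yk-nX\eta .
\end{aligned}\tag{4}$$
By Lemma 1, $V\asymp G$, and $\eta$ and $\partial_s\eta$ are bounded, locally uniformly in $s$. Integrating the equations for $V$ and $\partial_sV$ from infinity gives
$$y\asymp r,\qquad k=O(r),\qquad B=O(r^2)\qquad(r\to\infty).$$
Since $V$ decays exponentially, these bounds dispose of the boundary terms at infinity below.

Define
$$F=V^2k=n\int_t^\infty r^2V^{p+1}\eta\,dt,\qquad A=n\int_t^\infty r^2V^2\eta\,dt .$$
The two expressions for $F$ agree by (4). We have the linearized Pohozaev identity
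$$2A=(2-ny)F+nV^2\eta B,\tag{5}$$
because both sides vanish at infinity and, by (4), have derivative $-2nr^2V^2\eta$.

Now let $r\to0$. The functions $\phi=G*V^p$ and $\partial_s\phi$ are $C^1$, since their sources lie in every $L^a$ with $a<\infty$. Also $\dot G\to-1/2\pi$, and
$$F=V\partial_s\dot V-\dot V\partial_sV=\dot G\,(c'\phi-c\,\partial_s\phi)+o(1).$$
Using $\phi(0)=sc/4\pi$, we obtain
$$y\to0,\qquad \eta\to\frac{c'}c,\qquad F\to F_0:=\frac{c^2}{8\pi^2},\qquad V^2B\to2F_0 .\tag{6}$$
By (5), $A\to A_0:=F_0(1+nc'/c)$. Consequently
$$\widehat M'(s)=\frac{4\pi}{n}A_0,\qquad T(s):=\frac{d(q^n)}{d\omega}=c^n\Big(1+\frac{nc'}c\Big)=\frac{c^nA_0}{F_0}.\tag{7}$$

## 3. First derivatives along the branch

**Lemma 2.** *We have $F>0$ everywhere. Hence $\eta$ is strictly increasing in $t$ and has a positive limit at $+\infty$.*

*Proof.* The second variation of the quotient in (K1) shows that $L_+\ge0$ on real functions $f$ with $\int V^pf=0$. Let $h$ be real, bounded, Lipschitz and constant near the origin. Testing the equation with $h^2V$ gives
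$$\langle L_+(hV),hV\rangle=\int V^2|\nabla h|^2-n\int V^{p+1}h^2 .$$
Subtracting from $h$ its mean with respect to $V^{p+1}dx$, we get
$$\int V^2|\nabla h|^2\ge n\min_{a\in\mathbb R}\int V^{p+1}(h-a)^2.\tag{8}$$

Suppose $F(t_0)=0$. Let $\Omega=\{t>t_0\}\subset\mathbb R^2$, so that $\int_\Omega V^{p+1}\eta=0$. Take $h(t)=\eta(\max(t,t_0))$. Integration by parts gives
$$\int V^2|\nabla h|^2=2\pi\int_{t_0}^\infty F\dot\eta\,dt=n\int_\Omega V^{p+1}\eta^2 .$$
On the other hand,
$$\int V^{p+1}(h-a)^2=\int_\Omega V^{p+1}(\eta^2+a^2)+(\eta(t_0)-a)^2\int_{\Omega^c}V^{p+1}.$$
So (8) forces $\eta(t_0)=0$. Since also $\dot\eta(t_0)=0$, the linear equation for $\eta$ in (4) gives $\eta\equiv0$. This contradicts $F_0>0$.

Thus $F$ has no zero, and it is positive by (6). The integral formula for $F$ then shows that $\eta$ is eventually positive. ∎

We can now define
$$P=\frac{V^nA}{F},\qquad \lambda=\frac Bk,\qquad N=-\frac{\dot F}F=\frac{nX\eta}{k}.$$
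From $V^n\dot A=\dot F$ and from (5), respectively,
$$\dot P=-nyP+(P-1)N,\qquad BN=2r^2P-(2-ny)X.\tag{9}$$
By (4), $k\dot\lambda=(2-ny)X-2r^2+BN$. Hence
$$\dot\lambda=2r^2(P-1)/k.\tag{10}$$

**Lemma 3.** *We have $P>1$, $\dot\lambda>0$, $\lambda(-\infty)=2$, $B>0$ and $A_0>0$. In particular, $\widehat M'>0$ and $q'>0$.*

*Proof.* The function $A-V^{-n}F$ has derivative $-nyV^{-n}F<0$. It tends to $0$ at infinity by the integral formulas. So it is positive and decreasing, which gives $P>1$ and $A_0>0$. By (10), $\dot\lambda>0$, and by (6), $\lambda(-\infty)=2$. Hence $B=\lambda k>0$. The last claim follows from (7). ∎

## 4. Concavity of the charge

In this section $p\ge2$, that is, $n\ge1$.

**Lemma 4.** *We have $\dot P<0$ everywhere.*

*Proof.* Where $\eta\le0$ we have $N\le0$, and (9) gives the claim. It remains to treat the interval $I=\{t:\eta>0\}$, which is unbounded above. Put
$$b=B/y>0,\qquad g=y-b=(r^2-X)/y,\qquad \epsilon=1+k/\eta-b .$$
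By (4),
$$\dot b=2yb-2g-nX-b^2,\qquad \partial_t(k/\eta)=2yk/\eta-nX-(k/\eta)^2 .$$
It follows that
$$\dot g=nX-(b-2)g,\qquad \dot\epsilon=2g\epsilon-(\epsilon-1)^2.\tag{11}$$

*Step 1: $\dot g>0$ wherever $g\ge0$.* By (4), $z=y-r$ satisfies $\dot z\ge z^2+r(2z-1)$. If $z\ge1$ somewhere, then $z$ blows up at a finite $t$. So $0<y<r+1$, and hence $y^2-2y\le r^2$.

If $b\le2$, the claim is clear from (11). If $b>2$, then
$$(b-2)g<(b-2)y=X+y^2-2y-r^2\le X\le nX .$$

*Step 2: $\epsilon>0$ on $I$, and $\epsilon\to0$ at infinity.* Let $W=yV^2\eta/r>0$. Then $\dot W/W=\epsilon-2-2g$, so (11) gives $\partial_t(W\epsilon)=-W$. Also $W\epsilon=V^2(y\eta+yk-B\eta)/r\to0$ at infinity. Therefore
$$\epsilon=\frac1W\int_t^\infty W\,dt>0 .$$
For large $r$ we have $W\asymp G^2$, and so $\epsilon=O(1/r)$.

*Step 3: $\dot\epsilon<0$ on $I$.* At a zero of $\dot\epsilon$, (11) gives $g\ge0$. Then $\ddot\epsilon=2\dot g\epsilon>0$ by Step 1. So if $\dot\epsilon\ge0$ at some point, then $\dot\epsilon>0$ at all later points. This contradicts Step 2.

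*Step 4.* Use $\ell=-\log V$ as the variable on $I$, so that $d\ell=y\,dt$. Put $\chi=r^2\eta/y$. Then
$$\frac{d\log\chi}{d\ell}=\frac{1+\epsilon}{y}.$$
This is positive and strictly decreasing, by Steps 2 and 3 and because $\dot y=B>0$. The definitions of $F$ and $A$ give
$$\frac1P=\frac{\int_0^\infty e^{-nz}\,e^{-2z}\chi(\ell+z)\,dz}{\int_0^\infty e^{-2z}\chi(\ell+z)\,dz}.$$
The $\ell$-derivative of this ratio is the covariance of $e^{-nz}$ and $(\log\chi)'(\ell+z)$ under the probability measure proportional to $e^{-2z}\chi(\ell+z)\,dz$. Both functions are bounded and strictly decreasing in $z$, so the covariance is positive. Hence $\dot P<0$. ∎

**Proposition 5.** *We have $T'(s)<0$. Equivalently, $(q^{p-1})''(\omega)<0$.*

*Proof.* Let $\Lambda=\partial_t+\lambda\partial_s$, which differentiates along the level curves of $y$. By (4) and (9),
$$\Lambda y=0,\qquad \Lambda X=(2-ny)X+BN=2r^2P,\qquad \Lambda B=2r^2(P-1).\tag{12}$$
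Put $Z=\Lambda P$. Applying $\Lambda$ to the second identity in (9) gives $\Lambda(BN)=2r^2(Z+nyP)$. By (12) and the first identity in (9),
$$B\,\Lambda N=2r^2(Z-\dot P).\tag{13}$$
By (10), this means that $(P-1)\Lambda N=(\dot\lambda/\lambda)(Z-\dot P)$.

Next, $\dot Z=\Lambda\dot P+\dot\lambda\,\partial_sP$ and $\lambda\,\partial_sP=Z-\dot P$. Applying $\Lambda$ to the first identity in (9), we therefore find
$$\dot Z=(N-ny)Z+2\frac{\dot\lambda}{\lambda}(Z-\dot P).\tag{14}$$
Since $N-ny=\partial_t\log(V^n/F)$, Lemmas 2–4 give the monotonicity formula
$$J:=\frac{FZ}{V^n\lambda^2},\qquad \dot J=-\frac{2F\,\dot\lambda\,\dot P}{V^n\lambda^3}>0.\tag{15}$$
To find the limits of $J$, write
$$J=\frac A{\lambda^2}\frac{\dot P}{P}+\frac A\lambda\Big(n\eta+\frac{\partial_sA}{A}-\frac{\partial_sF}{F}\Big).$$

For large $t$, $\eta$ is bounded below by a positive constant. Since $\partial_s(V^a\eta)=V^a(a\eta^2+\partial_s\eta)$, the integral formulas show that $\partial_sA/A$ and $\partial_sF/F$ are bounded there. Also $-ny\le\dot P/P<0$ and $\lambda>2$, while $A$ decays exponentially in $r$. Hence $J(+\infty)=0$.

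As $t\to-\infty$, both $y$ and $N=nr^2V^{p+1}\eta/F$ tend to $0$, so $\dot P/P\to0$. Dominated convergence in the integral formulas gives $\partial_sA\to A_0'$ and $\partial_sF\to F_0'$. By (6) and (7),
$$J(-\infty)=\frac{A_0}{2}\Big(\frac{nc'}{c}+\frac{A_0'}{A_0}-\frac{F_0'}{F_0}\Big)=\frac{A_0}2\,\frac{T'}{T}.$$
By (15) this is negative. Since $A_0$ and $T$ are positive, $T'<0$. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Analyticity and the claims about $q$ have been proved. We next find the limits of $\widehat M$.

Let $S(s)$ be the minimum of the quotient in (K1) for $V$. Let $S_\infty$ be the minimum of $\|f\|_{H^1}^2/\|f\|_{p+1}^2$ on $H^1$. The function $S$ is nondecreasing. Testing with $G$ and with $H^1$ functions gives $S\le\min(Cs,S_\infty)$. Moreover
$$\|\phi\|_{H^1}^2+\frac{sc^2}{4\pi}=\|V\|_{p+1}^{p+1}=S^{1+\kappa},\qquad \widehat M=\frac{2}{p+1}S^{1+\kappa}+\frac{c^2}{4\pi}.$$
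The last identity comes from integrating
$$\partial_t\Big[\dot V^2+r^2\big(\tfrac2{p+1}V^{p+1}-V^2\big)\Big]=2r^2\big(\tfrac2{p+1}V^{p+1}-V^2\big).$$

It follows that $c\to0$ both as $s\to0$ and as $s\to\infty$, and that $\widehat M(0+)=0$. As $s\to\infty$, the inequality $S_\infty\|\phi\|_{p+1}^2\le S\|V\|_{p+1}^2$ gives $S\to S_\infty$. Hence
$$\widehat M(\infty)=\tfrac2{p+1}S_\infty^{1+\kappa}=\|R\|_2^2 .$$
All the stated limits of $M=\omega^{\kappa-1}\widehat M$ follow.

By (7),
$$\omega M'=(\kappa-1)M+\frac{(q^2)'}{4\pi}.\tag{16}$$
If $p\le3$, then $\kappa\ge1$, and so $M'>0$.

If $p>3$, then $\kappa<1$. By Proposition 5, $q^2=(q^n)^\kappa$ has negative second derivative. Differentiating (16) gives
$$\big(\omega^{2-\kappa}M'\big)'=\frac{\omega^{1-\kappa}}{4\pi}(q^2)''<0 .$$
Since $M$ is positive and tends to $0$ at both ends, $M'$ has exactly one zero $\omega_*$, and $M''(\omega_*)<0$. This zero is determined by $\widehat M'=(1-\kappa)\widehat M$, an equation in $s$ that involves only $p$. ∎

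**Proof of Theorem 2.** We check the hypotheses of the standard stability criteria. The Hessian of the action at $v_\omega$ is $\operatorname{diag}(L_+,L_-)$, with $L_-=H_\rho+\omega-v_\omega^{p-1}$.

- The Hessian is a compact perturbation of a coercive form on $\mathcal V$.
- $L_+$ has exactly one negative eigenvalue, because $\langle L_+v_\omega,v_\omega\rangle<0$ and $L_+\ge0$ on a hyperplane. Its kernel is trivial by (K2).
- Hölder's inequality and (K1) show that $L_-\ge0$, with kernel spanned by $v_\omega$.
- The branch is real valued and smooth in $\mathcal V$, by Lemma 1 and the implicit function theorem applied to (2). For $p>3$, the energy is $C^3$ and the branch is $C^2$ in $\mathcal V$.

Under these conditions and (K3), $M'(\omega)>0$ implies stability [9]. Instability holds if $M'(\omega)<0$, and also if the energy is $C^3$ and $M'(\omega)=0\ne M''(\omega)$ [10, Corollaries 3 and 2]. The last criterion goes back to Comech and Pelinovsky.

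The proofs in [10] use one more condition at the frequency in question: the functional $(v_\omega,\cdot)_{\mathcal V}$ must be the $L^2$ pairing with an element of $\mathcal V$. This holds for the equivalent norm given by $\|\Pi f\|_2^2+\|(1-\Pi)f\|_{\mathcal V}^2$, where $\Pi$ is the $L^2$ projection onto $\mathbb Cv_\omega$. Theorem 1 now gives all the stability claims.

For uniqueness of ground states we use the action–energy duality of [12]. Let $p\le3$ and let $d(\omega)$ be the action of $v_\omega$. Since $d'=M/2$, the function $d$ is strictly convex. Any $f$ of mass $\mu=M(\omega)$ lies on the Nehari manifold at frequency
$$\omega'=\big(\|f\|_{p+1}^{p+1}-Q_\rho(f)\big)/\mu>\omega_\rho .$$
Hence
$$E^2_\rho(f)\ge d(\omega')-\tfrac12\omega'\mu\ge d(\omega)-\tfrac12\omega\mu=E^2_\rho(v_\omega).$$
Equality forces $\omega'=\omega$, and then $f=e^{i\theta}v_\omega$ by (K1). ∎

## 6. The hybrid plane: proof of Theorem 3

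### (a) The Cauchy problem

Let $\mathcal H$ be the semibounded self-adjoint operator, with form domain $\mathcal D$, associated with the quadratic part of $2E$ [1, Appendix A]. We combine Kato smoothing with a Yudovich-type uniqueness argument as in [14].

*A resolvent bound.* Let $\operatorname{Im}z=1$, $f=(f_1,f_2)$ and $(u,v)=(\mathcal H-z)^{-1}f$. We claim that, uniformly in $z$,
$$\|v\|_4\le C\|f\|_2.\tag{17}$$
For $\operatorname{Re}z\le0$, the spectral theorem bounds the resolvent from $L^2$ to $\mathcal D$, which suffices.

For $\operatorname{Re}z>0$, let $\Gamma_z$ be the kernel of $(-\Delta-z)^{-1}$ on $\mathbb R^2$. The distribution $(-\Delta-z)v-f_2\in H^{-2}$ is supported at the origin, so it is a multiple of $\delta$. Thus $v=\Gamma_z*f_2+a\Gamma_z$ for some $a\in\mathbb C$. Plancherel and Hausdorff–Young give $\frac18\le\|\Gamma_z\|_2^2\le\frac14$ and $\|\Gamma_z\|_4\le C$. The function $\Gamma_z*f_2$ is bounded by $\|f\|_2$ in both $L^2$ and $L^\infty$. Since $\|v\|_2\le\|f\|_2$, we get $|a|\le C\|f\|_2$, and (17) follows.

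*Uniqueness.* Consider two weak solutions in $L^\infty(0,1;\mathcal D)$ with the same datum. Let $W$ be their difference, $w$ its planar component, and $f$ the difference of the nonlinear terms. Take the Laplace transform in time, with $f$ cut off to $[0,T]$. By Plancherel, (17) and $G^3\in L^4$,
$$\int_0^T\|G^3w\|_2^2\,dt\le C\int_0^T\|f\|_2^2\,dt\qquad(T\le1).\tag{18}$$

On the half-line, $|f|\le C|W|$. On the plane, $|f|\le C(1+\Phi+G^2)|w|$, where $\Phi$ is the sum of the squared moduli of the two regular parts. Trudinger's inequality gives $\|\Phi\mathbf 1_{\Phi>L}\|_4\le Ce^{-\delta L}$ for some $\delta>0$ and all $L\ge1$. Hence
$$\|f\|_2\le C\big(L\|W\|_2+e^{-\delta L}+L^{-1/2}\|G^3w\|_2\big).$$
For large $L$, (18) lets us absorb the last term in $L^2(0,T)$. The identity for the derivative of $\|W\|_2^2$ then gives
$$\|W(T)\|_2^2\le2\int_0^T\|f\|_2\|W\|_2\,dt\le CL\int_0^T\|W\|_2^2\,dt+Ce^{-\delta L}.$$
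By Gronwall's lemma, $\|W(T)\|_2^2\le Ce^{(CT-\delta)L}$. Letting $L\to\infty$ gives $W=0$ for $T<\delta/C$, and we iterate.

*Existence.* Galerkin approximations, in complex subspaces containing the datum, conserve mass and energy. By (K4) they are bounded in $\mathcal D$. A subsequence converges weakly at every time, and local compactness shows that the limit $\Psi\in L^\infty(\mathbb R;\mathcal D)$ is a weak solution.

Pairing the equation with $\Psi$ shows that mass is conserved. The convergence is therefore strong in $L^2$, and so $E(\Psi(t))\le E(\Psi(0))$. Uniqueness and time reversal give equality. Weak continuity and the two conservation laws then give $\Psi\in C(\mathbb R;\mathcal D)$. ∎

### (b) The reduction

For every $\tau>0$,
$$E(U)=E^1_{\alpha-\beta/\tau}(u)+E^2_{\rho-\beta\tau}(v)+\frac{\beta}{2\tau}|u(0)-\tau q|^2.\tag{19}$$
In [1] the last term is discarded to obtain a lower bound. Uniqueness on the plane lets us choose $\tau$ so that nothing is lost.

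*The two components.* Up to phase, a minimizer of $E^1_{\alpha'}$ is a positive solution of $u''+u^\sigma=\omega u$ with $u'(0)=\alpha'u(0)$. With $z=-u'/u$, one has $u^{\sigma-1}=\frac{\sigma+1}2(\omega-z^2)$ and $z'=\frac{\sigma-1}2(\omega-z^2)$. So $\omega>\alpha'^2$, and the mass is
$$C_\sigma\int_{-\alpha'}^{\sqrt\omega}(\omega-z^2)^{\frac{3-\sigma}{\sigma-1}}dz=C_\sigma\,\omega^{\frac{5-\sigma}{2(\sigma-1)}}\int_{-\alpha'/\sqrt\omega}^1(1-z^2)^{\frac{3-\sigma}{\sigma-1}}dz .$$
Its $\omega$-derivative is positive, by the first form if $\sigma\le3$ and by the second if $\alpha'\le0$.

In these cases, (K5) gives a unique positive minimizer of mass $m$ whenever $\alpha'<\alpha_*(m)$. Its energy and its boundary value $a(\alpha',m)=u(0)$ are analytic. If $\sigma\le3$, then $a\to0$ as $\alpha'\uparrow\alpha_*(m)$, because the mass formula equals $m$ at $\alpha'=\sqrt\omega=\alpha_*(m)$.

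By Theorems 1 and 2, the plane also has a unique positive minimizer at each mass $m$ and each strength $\rho'$. Its energy and its charge $\mathsf q(\rho',m)$ are analytic. Both $a$ and $\mathsf q$ are nonincreasing in their first argument, as one sees by adding the minimality inequalities at two parameter values.

*The choice of $\tau$.* On the interval $(0,\tau_+)$ where $\alpha-\beta/\tau<\alpha_*(m)$, define
$$\Theta(\tau,m)=a(\alpha-\beta/\tau,m)-\tau\,\mathsf q(\rho-\beta\tau,\mu-m).$$
Then $\partial_\tau\Theta\le-\mathsf q<0$, and $\Theta>0$ for small $\tau$. Also $\Theta<0$ near $\tau_+$: if $\tau_+<\infty$ then $a\to0$, and if $\tau_+=\infty$ then $\tau\mathsf q\to\infty$. So $\Theta$ has a unique zero $\tau(m)$, and it is analytic in $m$.

At $\tau=\tau(m)$, the pair of positive minimizers minimizes all three terms of (19) at once. Up to a common phase, no other state does. This pair is $U_m$. Since (19) gives a lower bound for every $\tau$, the formula for $e$ follows, and $e$ is analytic.

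*Ground states.* Consider a state with one component zero and the other a minimizer of its own energy. The latter has nonzero boundary value or charge. Moving mass $\varepsilon^2$ to the empty component, with a suitable phase, changes $E$ by $-C\varepsilon+O(\varepsilon^2)$ with $C>0$. Hence ground states have two nonzero components, and
$$\mathcal E(\mu)<\mathcal E^2(\rho,\mu).\tag{20}$$
This observation holds for all $\sigma<5$. By density, $\mathcal E(\mu)=\inf e$. With (K4), this gives the existence criterion and the description of the ground states.

Finally, $\liminf_{m\to0}e(m)\ge\mathcal E^2(\rho-\beta\tau,\mu)$ for every $\tau>0$. Letting $\tau\to0$ and using (20), we see that $e$ is not constant. ∎

### (c) Stability

The minimizers of a nonconstant analytic function are isolated. So, given a ground state $U_m$ and any sufficiently small $\delta>0$, no other ground state orbit of mass $\mu$ comes within distance $\delta$ of its orbit.

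We follow Cazenave and Lions [13]. If $U_m$ were unstable, (a) would give, for some such $\delta$, states $W_j$ at distance exactly $\delta$ from the orbit, with $\|W_j\|_2^2\to\mu$ and $E(W_j)\to\mathcal E(\mu)$. Along a subsequence $W_j\rightharpoonup W$, and $W\neq0$ since $\delta$ is small. The Brezis–Lieb lemma gives
$$E(W_j)=E(W)+E(W_j-W)+o(1),$$
and the mass splits in the same way.

Multiplying by a constant shows that $E(U)>\mu^{-1}\|U\|_2^2\,\mathcal E(\mu)$ whenever $0<\|U\|_2^2<\mu$. Applied to $W$ and $W_j-W$, this forces $\|W\|_2^2=\mu$. So $W_j\to W$ in $L^2$, the nonlinear terms converge, and $W$ is a ground state. Convergence of the energies then gives $W_j\to W$ in $\mathcal D$. Thus $W$ is a ground state at distance $\delta$ from the orbit, a contradiction. ∎

### (d) The existence threshold

The energy is nondecreasing in $\rho$. By (K4), the values of $\rho$ that admit ground states form an interval unbounded below. Let $\rho_c$ be its supremum. At $\rho=\rho^\star$, (20) gives a state with energy below $\mathcal E^0(\mu)$. This persists for slightly larger $\rho$, so $\rho_c>\rho^\star$.

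Suppose ground states exist for a sequence $\rho_j\uparrow\rho^\star+k^\star$, with half-line masses $m_j\in(0,\mu)$. Put
$$f_j(m)=\mathcal E^0(m)+\mathcal E^2(\rho_j-k^\star,\mu-m).$$
By (19) with $\tau=k^\star/\beta$, and by (K5),
$$f_j(m_j)\le\mathcal E^0(\mu)=f_j(\mu).$$
The $f_j$ are concave, since $\partial_m\mathcal E^2=-\omega/2$ decreases in $m$. They converge pointwise to a strictly concave function that equals $\mathcal E^0(\mu)$ at both endpoints. So for each $\delta\in(0,\mu)$, we have $f_j>\mathcal E^0(\mu)$ on $[\delta,\mu)$ for large $j$. Hence $m_j\to0$.

Now (19) with $\tau=k^\star/(2\beta)$ gives, in the limit,
$$\mathcal E^0(\mu)\ge\mathcal E^2(\rho^\star+k^\star/2,\mu).$$
This is impossible, because $\partial_\rho\mathcal E^2=\mathsf q^2/2>0$. Therefore $\rho_c<\rho^\star+k^\star$. ∎

## 7. Dimension three: proof of Theorem 4

Now $G=e^{-|x|}/(4\pi|x|)$. The form at $\omega=1$ is $\|\phi\|_{H^1}^2+(\rho+\frac1{4\pi})|q|^2$, for $v=\phi+qG$. Put $g=G/\|G\|_{p+1}$, and parametrize $\rho$ by $\rho+\frac1{4\pi}=\zeta\|G\|_{p+1}^2$ with $\zeta>0$. Up to one common factor, the action minimizers are the maximizers of $\|v\|_{p+1}$ on the unit ball of the form.

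For $\theta\in[0,1]$, define the continuous function
$$\Phi_p(\theta,\zeta)=\max_{\|\phi\|_{H^1}\le1}\big\|\sqrt{1-\theta}\,\phi+\sqrt{\theta/\zeta}\,g\big\|_{p+1}^{p+1}.$$
The maximum is attained at a nonnegative radial $\phi$, by symmetric rearrangement and radial compactness. So each $\theta$ that maximizes $\Phi_p(\cdot,\zeta)$ yields a positive radial action minimizer. Different values of $\theta$ yield different charges.

Since $G\notin L^3$, we have $\|G\|_{p+1}\to\infty$ as $p\uparrow2$. Hence, uniformly for $\|\phi\|_{H^1}\le1$,
$$\int\big(|\phi|^pg+|\phi|g^p\big)\le\|\phi\|_{2p}^p\|g\|_2+\|\phi\|_6\|g\|_{6p/5}^p\to0 .$$
Let $S_0=\inf\|\phi\|_{H^1}^2/\|\phi\|_3^2$. It follows that
$$\Phi_p(\theta,\zeta)\to\Big(\frac{1-\theta}{S_0}\Big)^{3/2}+\Big(\frac\theta\zeta\Big)^{3/2}\quad\text{uniformly on }[0,1]\times[S_0/2,2S_0].$$

Thus for $p$ close to $2$, the value $\theta=\frac12$ is never a maximizer. At $\zeta=S_0/2$ the maximizers exceed $\frac12$, and at $\zeta=2S_0$ they are below $\frac12$. The set of $\zeta$ with a maximizer above $\frac12$ and the set with a maximizer below $\frac12$ are closed and nonempty, and they cover $[S_0/2,2S_0]$. They therefore intersect, which proves the theorem. ∎
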